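\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\Sbs}{\operatorname{gS}^{\mathrm{bs}}}
\newcommand{\lenf}{\le^{\NF}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{A weakly successful good frame that is not successful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah extends a good $\lambda$-frame to $\lambda^+$ under two hypotheses: the existence of uniqueness triples, and the smoothness of an ordering on the saturated models of size $\lambda^+$. Boney and Vasey showed that the first can fail, and asked whether the second can fail while the first holds.

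We show in ZFC that it can, by constructing a weakly successful good $\aleph_0$-frame that is not successful. The underlying abstract elementary class has disjoint amalgamation in every cardinal and a countable superlimit model. It is not categorical in $\aleph_0$. The construction combines Hart--Shelah cosets with a Hrushovski predimension.
\end{abstract}

\maketitle

\section{Introduction}

Chapter II of Shelah's book \cite{She09} isolates the notion of a good $\lambda$-frame: a superstable-like forking relation for types of elements over the models of size $\lambda$ in an abstract elementary class (AEC). Applications depend on climbing from $\lambda$ to $\lambda^+$, and Shelah's way of doing so crosses two dividing lines. A frame is \emph{weakly successful} if every basic type is represented by a uniqueness triple. One can then define a nonforking amalgamation $\NF$ for models of size $\lambda$, and from it an ordering $\lenf$ on models of size $\lambda^+$. The frame is \emph{successful} if this ordering is also smooth on the saturated models. A successful frame yields a good $\lambda^+$-frame. A frame that is weakly successful but not successful yields $2^{\lambda^{++}}$ models of size $\lambda^{++}$ \cite[II.8.7]{She09}.

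Shelah gave no example on the wrong side of either line. Boney and Vasey \cite{BV18} found one for the first: the last good frame of the Hart--Shelah example \cite{HS90,BK09} is not weakly successful. They left the second line open.

\begin{question}[\cite{BV18}; see also {\cite[7.1]{Jar16}}]\label{main-q}
Can a good frame be weakly successful without being successful?
\end{question}

The known results give conditions under which this cannot happen. Jarden \cite[7.19]{Jar16} proved that a weakly successful frame is successful if the class is categorical in $\lambda$, has amalgamation in $\lambda^+$, and is $(\lambda,\lambda^+)$-tame. In the Hart--Shelah example itself, $\NF$ is disjoint amalgamation whenever it is defined, so smoothness is automatic \cite[Section 7]{BV18}.

We show that the second dividing line is a real one. Smoothness can fail already for a chain of length $\omega$, and in the presence of amalgamation.

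\begin{theorem}\label{main}
There are an AEC $\K$ with $\LS(\K)=\aleph_0$ and a good $\aleph_0$-frame $\s$ on $\K$ such that:
\begin{enumerate}
\item $\K$ has disjoint amalgamation, joint embedding and no maximal models in every infinite cardinal. It has a superlimit model in $\aleph_0$.
\item $\s$ is weakly successful.
\item $\s$ is not successful.
\item Some basic triple has no extension to a uniqueness triple, and $\K$ is not $(\aleph_0,\aleph_1)$-tame.
\end{enumerate}
\end{theorem}
\begin{proof}\
\begin{enumerate}
\item Propositions \ref{aec} and \ref{ap}.
\item Theorem \ref{frame}.
\item Theorem \ref{nonsmooth}.
\item Corollaries \ref{nondense} and \ref{nontame}.\qedhere
\end{enumerate}
\end{proof}

Here is the idea. Each pair $ab$ of points of a model carries an $\omega$-sequence of vectors, given only up to finitely many changes. This device comes from \cite{HS90}. If one side of an amalgam has vectors $x_m$ over $a$ and the other has vectors $y_m$ over $b$, the sequence over $ab$ can be made to run along the sums $x_m+y_m$. Finitely many of the $y_m$ do not detect this, and so $\NF$ is not continuous.

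The difficulty is to keep the type of the single point $a$ from detecting it too, since that would destroy the frame or its uniqueness triples. Two features prevent this. First, the $x_m$ are optional: a model can contain $a$ and none of them. Second, strong substructures are defined by a predimension in the style of Hrushovski \cite{Hru93}, in which a vector on level $m$ has weight $m$. This leaves room to add the $m$th terms of $m$ sequences at no cost (Lemma \ref{reserve}). Over a countable model there are only countably many sequences to add, and they can be staggered to fit. Staggering finite changes along an enumeration is an old idea; compare the extension of solutions in \cite{BK09} and the row and column torsors of \cite{Ope26}.

The result has one limitation that should be stated plainly. Shelah's definitions \cite[II.2.1, III.1.1]{She09} ask for a superlimit model but not for categoricity in $\lambda$, and it is in this sense that Theorem \ref{main} answers Question \ref{main-q}. In \cite{BV18}, success is defined under the additional assumption of categoricity in $\lambda$. Our class does not satisfy it, and passing to the superlimit model does not help (Remark \ref{cat}). So we leave the following open.

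\begin{question}
Is a weakly successful good $\lambda$-frame successful whenever the class is categorical in $\lambda$? Is it successful whenever every basic triple extends to a uniqueness triple?
\end{question}

Our frame is not type-full, and the staggering uses countability.

\begin{question}
Is there a type-full example? Is there an example for uncountable $\lambda$?
\end{question}

The reader should know the basics of AECs and Galois types, as in \cite{Bal09}. We use none of the general theory of $\NF$: everything we need about it is checked from the definition.

\section{Preliminaries: Frames and their dividing lines}

We write $\le$ for the strong substructure relation. Models in this section lie in $\K_\lambda$ unless stated otherwise. A model is \emph{superlimit} if it is universal in $\K_\lambda$, is not maximal, and is isomorphic to the union of any increasing chain of fewer than $\lambda^+$ copies of itself.

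\begin{defin}[{\cite[II.2.1]{She09}}]
Suppose that $\LS(\K)\le\lambda$ and that $\K_\lambda$ has amalgamation, joint embedding, no maximal models and a superlimit model. A \emph{good $\lambda$-frame} on $\K$ gives, for each $M$, a set $\Sbs(M)$ of at most $\lambda$ nonalgebraic Galois types, called \emph{basic}. It also gives a relation ``$p\in\Sbs(N)$ does not fork over $M\le N$'', which implies that $p\rest M$ is basic. Both are invariant under isomorphisms and satisfy:
\begin{enumerate}
\item \emph{Density.} If $M\le N$ and $M\neq N$, some element of $N$ has a basic type over $M$.
\item \emph{Monotonicity and transitivity.} For $M\le M'\le N$, a type $p\in\Sbs(N)$ does not fork over $M$ if and only if it does not fork over $M'$ and $p\rest M'$ does not fork over $M$.
\item \emph{Extension and uniqueness.} Each $p\in\Sbs(M)$ has exactly one extension to each $N\ge M$ that does not fork over $M$.
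\item \emph{Local character and continuity.} Let $\seq{M_i:i\le\delta}$ be increasing continuous with $\delta<\lambda^+$ a limit, and let $p$ be a type over $M_\delta$. If $p$ is basic, it does not fork over some $M_i$, $i<\delta$. If $p\rest M_i$ does not fork over $M_0$ for every $i<\delta$, then $p$ is basic and does not fork over $M_0$.
\item \emph{Symmetry.} Suppose that $\gtp(d_1/Q;N)$ does not fork over $M$, and that $d_2\in Q$ has a basic type over $M$. Then there are $N'\ge N$ and $M\le P\le N'$ such that $d_1\in P$ and $\gtp(d_2/P;N')$ does not fork over $M$.
\end{enumerate}
\end{defin}

Stability in $\lambda$ for all types follows \cite[II.4.2]{She09}, as do the remaining items on Shelah's list \cite[II.2]{She09}.

Two amalgams of $P$ and $Q$ over $M$ are \emph{equivalent} if they embed into a common model by maps that agree on $P$ and on $Q$. A triple $(d,M,P)$ is \emph{basic} if $\gtp(d/M;P)$ is basic. It is \emph{extended} by $(d,M',P')$ if $M\le M'$, $P\le P'$ and $\gtp(d/M';P')$ does not fork over $M$.

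\begin{defin}
A basic triple $(d,M,P)$ is a \emph{uniqueness triple} if for each $Q\ge M$ there is, up to equivalence, exactly one amalgam of $P$ and $Q$ over $M$ in which the type of $d$ over $Q$ does not fork over $M$. The frame is \emph{weakly successful} if every basic type over every $M$ is $\gtp(d/M;P)$ for some uniqueness triple $(d,M,P)$.
\end{defin}

We take the next definition in the form given by Jarden and Shelah \cite[5.3.1, 5.3.2, 6.1.4, 10.1.1]{JS13}.

\begin{defin}\label{succ}
Let the frame be weakly successful.
\begin{enumerate}
\item For $M\le P,Q\le N$, the relation $\NF(M,P,Q,N)$ holds if there are $\alpha<\lambda^+$, increasing continuous chains $\seq{P_i:i\le\alpha}$ and $\seq{Q_i:i\le\alpha}$ with $P_i\le Q_i$, and elements $d_i$ for $i<\alpha$, such that:
\begin{enumerate}
\item $P_0=M$, $P\le P_\alpha$, $Q\le Q_0$ and $N\le Q_\alpha$;
\item $(d_i,P_i,P_{i+1})$ is a uniqueness triple;
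\item $\gtp(d_i/Q_i;Q_{i+1})$ does not fork over $P_i$.
\end{enumerate}
\item For $M\le N$ in $\K_{\lambda^+}$, write $M\lenf N$ if $M$ and $N$ are the unions of increasing continuous chains $\seq{M_\alpha:\alpha<\lambda^+}$ and $\seq{N_\alpha:\alpha<\lambda^+}$ in $\K_\lambda$ such that $\NF(M_\alpha,N_\alpha,M_{\alpha+1},N_{\alpha+1})$ for all $\alpha$.
\item The frame is \emph{successful} if the following holds for all limit $\delta<\lambda^{++}$. Whenever $\seq{M^i:i\le\delta}$ is a $\lenf$-increasing continuous chain of saturated models in $\K_{\lambda^+}$, and $N\in\K_{\lambda^+}$ is saturated with $M^i\lenf N$ for all $i<\delta$, we have $M^\delta\lenf N$.
\end{enumerate}
\end{defin}

\section{The example}

A \emph{level} is a positive integer, and ``almost all'' means all but finitely many. A \emph{space} is a vector space over $\mathbb F_2$ graded by the levels. Subspaces and linear maps are graded, and a \emph{vector} is a homogeneous element. A subscript $m$ denotes the part on level $m$.

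\begin{defin}
A \emph{prestructure} $N$ consists of:
\begin{enumerate}
\item A set $A^N$ of \emph{points}. A \emph{pair} $ab$ is an unordered pair of distinct points.
\item For each point $a$, a space $Y^N_a$ with a linear functional $\chi_a$ on each level. We call $\chi_a(x)$ the \emph{charge} of $x$.
\item For each pair $ab$, a space $V^N_{ab}$ with linear functionals $\chi_a$ and $\chi_b$ on each level, and a linear map
\[
\pi_{ab}:L^N_{ab}:=Y^N_a\oplus Y^N_b\longrightarrow V^N_{ab}
\]
such that $\chi_a(\pi_{ab}(x,y))=\chi_a(x)$ and $\chi_b(\pi_{ab}(x,y))=\chi_b(y)$.
\end{enumerate}
\end{defin}

We regard $Y_a$ and $Y_b$ as subspaces of $L_{ab}$. We put $Y_a^N=0$ when $a$ is not a point of $N$, and $L^N_{ab}=V^N_{ab}=0$ when $ab$ is not a pair of $N$. The family $(Y_a^N)_a$ is written $Y^N$. Inclusion of prestructures has the obvious meaning, and $M+X$ is the prestructure generated by $M$ and $X$.

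\begin{defin}
Let $M\subseteq N$. An \emph{enlargement} of $M$ in $N$ is a family $U=(U_a)_{a\in A^N}$ of subspaces $Y^M_a\subseteq U_a\subseteq Y^N_a$ such that $\bigoplus_a U_a/Y^M_a$ has finite dimension. Its \emph{weight} and its \emph{relations at $ab$} are
\begin{align*}
w(U/M)&=\sum_{a,m}m\cdot\dim\bigl(U_{a,m}/Y^M_{a,m}\bigr),\\
R_{ab}(U/M)&=\{u\in U_a\oplus U_b:\pi_{ab}(u)\in V^M_{ab}\}\big/L^M_{ab}.
\end{align*}
Let $\nu(U/M)$ be the sum of $\dim R_{ab}(U/M)$ over all pairs of $N$. We write $M\le N$ if $\nu(U/M)\le w(U/M)$ for every enlargement $U$. We call $N$ \emph{legal} if $\emptyset\le N$.
\end{defin}

The condition $M\le N$ can be checked on each level separately.

\begin{lemma}\label{order}
Let $M\subseteq M'\subseteq N$ be prestructures.
\begin{enumerate}
\item If $M\le M'\le N$, then $M\le N$. If $M\le N$, then $M\le M'$.
\item Let $(M_i)_i$ be directed under inclusion. If $M\le M_i$ for all $i$, then $M\le\bigcup_iM_i$. If $M_i\le N$ for all $i$, then $\bigcup_iM_i\le N$.
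\end{enumerate}
\end{lemma}
\begin{proof}
(1) For an enlargement $U$ of $M$ in $N$, put $U'=U\cap Y^{M'}$ and $U''=U+Y^{M'}$. Then $w(U/M)=w(U'/M)+w(U''/M')$, and at each pair there is an exact sequence
\begin{equation}\label{exact}
0\to R_{ab}(U'/M)\to R_{ab}(U/M)\to R_{ab}(U''/M'),
\end{equation}
where the first term is read as $0$ if $ab$ is not a pair of $M'$. This gives transitivity. The second assertion is immediate.

(2) A failure of $\le$ is witnessed by an enlargement and finitely many independent relations. This gives the first assertion.

For the second, let $M^*=\bigcup_iM_i$ and suppose that $U=Y^{M^*}\oplus U^0$ has more than $w(U/M^*)$ independent relations. Fix representatives for $w(U/M^*)+1$ of them. For large $i$, the prestructure $M_i$ contains their components in $Y^{M^*}$, their images under the maps $\pi_{ab}$, and those of the pairs involved that are pairs of $M^*$. They then represent independent relations of $Y^{M_i}\oplus U^0$ over $M_i$. This enlargement has the same weight, contradicting $M_i\le N$.
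\end{proof}

The next lemma is the reason for the weights. A vector of charge $1$ over a new point takes part in no relation, so its weight is held in reserve.

\begin{lemma}\label{reserve}
Let $Q\le N$ and $a\in A^N\setminus A^Q$. Let $T$ be a set of vectors $t$ with $\chi_a(t)=1$, each lying in some $V^N_{ab,m}$ with $b\in A^Q$. Suppose that $T$ has at most one member in each $V^N_{ab,m}$, and at most $m$ members on level $m$. Put $Q'=Q+a+T$. Then:
\begin{enumerate}
\item $Y^{Q'}=Y^Q$. For $b\in A^Q$, the map $\pi_{ab}$ is injective on $Y_b^Q$, and
\[
V^{Q'}_{ab}=\pi_{ab}(Y^Q_b)\oplus\operatorname{span}(T\cap V^N_{ab}).
\]
\item $Q'\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The enlargement $Y^Q$ has weight $0$, so it has no relations. This gives injectivity. The sum is direct because $\chi_a$ vanishes on $\pi_{ab}(Y^Q_b)$.

For (2), work on one level $m$. The prestructures $Q$ and $Q'$ have the same enlargements, with the same weights. Given one, say $U$, form $U^0$ by replacing $U_a$ with the kernel of $\chi_a$ on $U_a$. A relation over $Q$ at a pair containing $a$ lies in the kernel of $\pi$, so its component in $U_a$ has charge $0$. Hence
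\[
\nu(U/Q)=\nu(U^0/Q)\le w(U^0/Q).
\]

The relations over $Q'$ and over $Q$ differ only at pairs $ab$ with $b\in A^Q$. At such a pair, the relations over $Q'$ on which $\chi_a$ vanishes are represented by the $u$ with $\pi_{ab}(u)\in\pi_{ab}(Y_b^Q)$. They form a subspace isomorphic to $R_{ab}(U/Q)$. This subspace has codimension at most one, and it is proper only if $T$ meets $V^N_{ab,m}$ and $U\neq U^0$. Therefore
\[
\nu(U/Q')\le w(U^0/Q)+m\cdot\dim(U_a/U^0_a)=w(U/Q').\qedhere
\]
\end{proof}

\begin{defin}
An \emph{anchor} over $ab$ is a sequence $(t_m)$, defined on almost all levels, with $t_m\in V_{ab,m}$ and $\chi_a(t_m)=\chi_b(t_m)=1$. A \emph{germ} is a class of anchors under agreement on almost all levels.

A \emph{structure} is a prestructure together with a germ over each pair. A \emph{substructure} is a sub-prestructure that contains, over each of its pairs, almost all terms of the germ. We let $\K$ be the class of legal structures with infinitely many points, ordered by $\le$.
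\end{defin}

These are structures in a countable relational vocabulary. The elements are the points, the vectors, and the anchors that belong to the chosen germs. The relations record the space and level of each vector, addition, the maps $\pi_{ab}$, the charges, and the pair, domain and terms of each anchor. Between two such structures, the usual notion of substructure is the one just defined.

Call a structure \emph{small} if it has finitely many points, all its $Y_{a,m}$ and $V_{ab,m}$ are finite, and on almost all levels each $Y_{a,m}$ is zero and each $V_{ab,m}$ has dimension one. The empty structure is small. Small substructures are countable, and a small substructure of the union of a chain lies in some member of the chain.

\begin{lemma}\label{closure}
Let $Z\le N$ be structures with $Z$ small. Every finite $s\subseteq N$ is contained in a small $Z'$ with $Z\le Z'\le N$.
\end{lemma}
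\begin{proof}
Assume first that $s$ consists of points and vectors. For a prestructure $X\subseteq N$ generated by $Z$ and finitely many points and vectors, put
\[
\delta(X)=w(Y^X/Z)+\sum_{ab\subseteq A^X}\bigl(\dim V^X_{ab}/V^Z_{ab}-\dim L^X_{ab}/L^Z_{ab}\bigr).
\]
This is an integer, and $\delta(X)\ge w(Y^X/Z)-\nu(Y^X/Z)\ge0$. Choose $X\supseteq s$ with $\delta(X)$ least.

We claim that $X\le N$. If not, some enlargement $U$ of $X$ has more than $w(U/X)$ independent relations, and finitely many pairs account for this. Let $X'$ be generated by $X$, $U$ and those pairs. Then
\[
\delta(X')-\delta(X)=w(U/X)-\sum_{ab\subseteq A^{X'}}\dim R_{ab}(U/X)<0,
\]
a contradiction.

Fix an anchor in the germ of each pair of $X$. Choose $m_0\ge|A^X|$ so large that these anchors are defined from level $m_0$ on, and $Y^Z$ and the generators of $X$ over $Z$ lie below level $m_0$. Starting from $Z$, add the remaining points of $X$ one at a time. With each, add the terms on levels $\ge m_0$ of the anchors over the new pairs. By Lemma \ref{reserve}, the result $X^*$ satisfies $X^*\le N$. Let $Z'$ agree with $X$ below level $m_0$ and with $X^*$ from level $m_0$ on. Since $\le$ is checked level by level, $Z'$ is as required.

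If $s$ contains anchors, first apply this to capture their pairs, and hence almost all of their terms. Then apply it again to capture the remaining terms.
\end{proof}

\begin{prop}\label{aec}
$\K$ is an AEC with $\LS(\K)=\aleph_0$.
\end{prop}
\begin{proof}
Lemma \ref{order} gives coherence and the chain axioms. By Lemma \ref{closure}, every countable subset of $N\in\K$ lies in the union of a chain of small strong substructures with infinitely many points in all. This union is a countable strong substructure in $\K$. For an arbitrary subset, choose such substructures monotonically for its finite subsets and take their union.
\end{proof}

\section{Free amalgams}

\begin{defin}\label{free}
Let $M\le P$ and $M\le Q$ be legal structures with $P\cap Q=M$. A pair $ab$ is \emph{mixed} if $a\in A^P\setminus A^M$ and $b\in A^Q\setminus A^M$. A \emph{free amalgam} of $P$ and $Q$ over $M$ is a structure $S\supseteq P\cup Q$ in which $A^S=A^P\cup A^Q$, each $Y^S_a$ is the pushout of $Y_a^P$ and $Y_a^Q$ over $Y_a^M$, and:
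\begin{enumerate}
\item If $ab$ is a pair of $M$, then $V^S_{ab}$ is the pushout of $V^P_{ab}$ and $V^Q_{ab}$ over $V^M_{ab}$.
\item If $ab$ is a pair of $P$ but not of $M$, then $V^S_{ab}$ is the pushout of $V^P_{ab}$ and $L^S_{ab}$ over $L^P_{ab}$. The same holds for $Q$.
\item If $ab$ is mixed, then $\pi_{ab}$ is injective, and $V^S_{ab}$ is the direct sum of its image and the span of the terms of one anchor in the germ. We call these terms \emph{fresh}.
\end{enumerate}
We say that $(M,P,Q,N)$ is a \emph{free square} if some free amalgam $S$ satisfies $S\le N$.
\end{defin}

Free amalgams exist, since charges extend to pushouts. The definition is symmetric in $P$ and $Q$. The only choice in it is the domain of the fresh anchor over each mixed pair.

\begin{lemma}\label{freelem}
Let $S$ be a free amalgam of $P$ and $Q$ over $M$.
\begin{enumerate}
\item $P\le S$ and $Q\le S$. In particular, $S$ is legal.
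\item Let $M\le P'\le P$. Let $S'$ be generated by $P'$, $Q$ and the fresh vectors over pairs contained in $A^{P'}\cup A^Q$. Then $S'$ is a free amalgam of $P'$ and $Q$ over $M$, and $S$ is a free amalgam of $P$ and $S'$ over $P'$.
\item If $(M,P,Q,N_1)$ and $(M,P,Q,N_2)$ are free squares in $\K_{\aleph_0}$, then $N_1$ and $N_2$ are equivalent amalgams.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $U\mapsto U\cap Y^P$ is a weight-preserving bijection from the enlargements of $Q$ in $S$ to those of $M$ in $P$. At a pair of $P$, clauses (1) and (2) of Definition \ref{free} give $R_{ab}(U/Q)\cong R_{ab}(U\cap Y^P/M)$. At every other pair, $L^S_{ab}/L^Q_{ab}\to V^S_{ab}/V^Q_{ab}$ is injective, so there are no relations. Thus $Q\le S$, and $P\le S$ by symmetry.

(2) This is transitivity of pushouts. The fresh vectors outside $S'$ are those over the pairs that are mixed for $P$ and $S'$.

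(3) Shrinking the domains of the fresh anchors gives another free amalgam. It has the same points and the same $Y$ as the original, so it is strong in it. Hence $N_1$ and $N_2$ have strong substructures that are isomorphic over $P\cup Q$. Amalgamate over these, using (1).
\end{proof}

By (1) and (2), a free square stays free when $P$ or $Q$ is replaced by a strong substructure containing $M$.

\begin{prop}\label{ap}
$\K$ has disjoint amalgamation, joint embedding and no maximal models in every infinite cardinal. It has a superlimit model in $\aleph_0$.
\end{prop}
\begin{proof}
There are models of all infinite sizes: take $Y=0$ and let each $V_{ab,m}$ have dimension one. The first sentence now follows from Lemma \ref{freelem}(1), using $M=\emptyset$ for joint embedding and for proper extensions.

Free amalgams of small structures are small, and a small legal structure has countably many small strong extensions up to isomorphism over it. So Fra\"iss\'e's construction gives a countable $G\in\K$ that is \emph{rich}: whenever $Z\le G$ and $Z\le Z'$ are small, $Z'$ embeds strongly into $G$ over $Z$. By Lemma \ref{closure} and a back-and-forth argument, countable rich models are isomorphic to each other and universal in $\K_{\aleph_0}$. The union of a chain of rich models is rich, because a small substructure of it lies in a member of the chain. So $G$ is superlimit.
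\end{proof}

\section{A good frame with uniqueness triples}

In this section all models lie in $\K_{\aleph_0}$. Let $M\le N$. An enlargement $U$ of $M$ is \emph{tight} if $U_a=0$ for $a\notin A^M$ and the relations at the pairs of $M$ already have total dimension $w(U/M)$. It is \emph{minimal} if it is minimal among the tight enlargements other than $Y^M$.

\begin{lemma}\label{tight}
Let $M\le N$, and let $U$ be a minimal enlargement of $M$ in $N$.
\begin{enumerate}
\item $M+U\le N$.
\item If $M\le Q\le N$, then $U\subseteq Y^Q$ or $U\cap Y^Q=Y^M$. In the second case, $U+Y^Q$ is a minimal enlargement of $Q$, and $Q+U$ is a free amalgam of $M+U$ and $Q$ over $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $P=M+U$ and let $W$ be an enlargement of $P$. Since $V^P_{ab}=V^M_{ab}+\pi_{ab}(L^P_{ab})$, the map $R_{ab}(W/M)\to R_{ab}(W/P)$ is onto. By \eqref{exact} and tightness,
\[
\nu(W/P)=\nu(W/M)-w(U/M)\le w(W/P).
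\]

(2) Put $U'=U\cap Y^Q$ and $U''=U+Y^Q$. Summing \eqref{exact} over the pairs of $M$ gives
\begin{align*}
w(U/M)&\le\sum_{ab\subseteq A^M}\dim R_{ab}(U'/M)+\sum_{ab\subseteq A^M}\dim R_{ab}(U''/Q)\\
&\le w(U'/M)+w(U''/Q)=w(U/M).
\end{align*}
So equality holds throughout. Hence $U'$ is tight over $M$, and minimality gives the dichotomy. Also $U''$ is tight over $Q$ and has no relations except at pairs of $M$.

If $U'=Y^M$, then $U/Y^M\cong U''/Y^Q$, and this isomorphism identifies the relations of $U$ over $M$ with those of $U''$ over $Q$. Both remaining assertions follow.
\end{proof}

\begin{defin}\label{basic}
Let $M\le N$. An element $d\in N\setminus M$ is \emph{basic over $M$} in each of the following cases. In each case we also define the \emph{hulls} of $d$ over $M$.
\begin{enumerate}
\item[(I)] $d$ is a point. A hull is any $M+d+T$, where $T$ consists of the terms of one anchor in the germ of each pair $db$ with $b\in A^M$, and $T$ has at most $m/2$ members on each level $m$.
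\item[(II)] $d$ is a vector in $V^N_{ab}$ for a pair $ab$ of $M$, and $M+d\le N$. The hull is $M+d$.
\item[(III)] $d$ is a vector in a minimal enlargement $U$ of $M$. The hull is $M+U$.
\end{enumerate}
\end{defin}

Hulls exist in case (I): enumerate $A^M$ as $\{b_j:j<\omega\}$, and restrict the anchor over $db_j$ to the levels $m\ge2(j+1)$. Every hull $P$ is a substructure with $M\le P\le N$, by Lemmas \ref{reserve} and \ref{tight}.

\begin{lemma}\label{hull}\
\begin{enumerate}
\item Whether $d$ is basic over $M$ depends only on $\gtp(d/M;N)$. There are countably many such types over $M$, and all points outside $M$ have the same one.
\item If $d\in N$ and $d'\in N'$ are basic over $M$ and have the same type over $M$, then they have hulls $P\le N$ and $P'\le N'$ with $(P,d)\cong_M(P',d')$.
\item Let $P$ be a hull of $d$ over $M$, let $P\le N$, and let $M\le Q\le N$. Then $d$ is basic over $Q$ if and only if $(M,P,Q,N)$ is free.
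\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (2). Given two points outside $M$, restrict their anchors over each $b_j$ to a common domain. By Lemma \ref{reserve}(1), the two hulls are isomorphic over $M$. In particular the two points have the same type.

In cases (II) and (III), let $d\in N\le N^*$. Then $d$ is basic in $N$ if and only if it is basic in $N^*$, and with the same hull. For (II) this is Lemma \ref{order}(1). For (III) it is Lemma \ref{tight}(2) with $Q=N$. This gives (2) and the dependence on the type alone.

A hull in case (II) or (III) is described over $M$ by finitely many generators, their charges, and finitely many relations. So there are countably many types.

(3) In case (II), both sides say that $d\notin Q$ and $Q+d\le N$. In case (III), both sides are equivalent to $d\notin Q$, by Lemma \ref{tight}.

In case (I), freeness implies $d\notin Q$. Conversely, suppose that $d\notin Q$ and write $P=M+d+T$. Since $Q$ is countable, we can choose anchors in the germs over $db$, for $b\in A^Q\setminus A^M$, whose terms form a set $T'$ with at most $m/2$ members on level $m$. Then Lemma \ref{reserve} applies to $Q$, $d$ and $T\cup T'$. It shows that $Q+d+(T\cup T')$ is strong in $N$ and is a free amalgam of $P$ and $Q$, with fresh vectors $T'$.
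\end{proof}

We will often use the following consequence, obtained by choosing a hull inside $P$.
\begin{equation}\label{freebasic}
\text{If $(M,P,Q,N)$ is free and $d\in P$ is basic over $M$, then $d$ is basic over $Q$.}
\end{equation}

Let $\s$ have as its basic types the types of basic elements. For $M\le Q\le N$, say that $\gtp(d/Q;N)$ \emph{does not fork over $M$} if $d$ is basic over both $M$ and $Q$.

\begin{theorem}\label{frame}
$\s$ is a weakly successful good $\aleph_0$-frame. If $P$ is a hull of $d$ over $M$, then $(d,M,P)$ is a uniqueness triple.
\end{theorem}
\begin{proof}
The conditions on $\K$ hold by Propositions \ref{aec} and \ref{ap}, and there are countably many basic types by Lemma \ref{hull}(1).

\emph{Density.} Let $M\le N$ with $M\neq N$. If $N$ has a new point or a tight enlargement other than $Y^M$, we have a basic element of kind (I) or (III). Suppose not. Then $A^N=A^M$, and $\nu(U/M)<w(U/M)$ for all $U\neq Y^M$.

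Some $V^N_{ab}$ contains a vector $v\notin M$. Otherwise a vector in $Y^N_a\setminus Y^M_a$ would give a relation at each of the infinitely many pairs $ab$, so that $Y^N=Y^M$ and $N=M$. Passing from $M$ to $M+v$ raises $\nu(U/M)$ by at most one, and does not raise it when $U=Y^M$. So $M+v\le N$, and $v$ is basic of kind (II).

\emph{Monotonicity and transitivity.} It suffices to see that if $d$ is basic over $M$ and $Q$, and $M\le Q'\le Q$, then $d$ is basic over $Q'$. This follows from Lemma \ref{hull}(3), since $(M,P,Q',N)$ is free whenever $(M,P,Q,N)$ is.

\emph{Extension and uniqueness.} A free amalgam gives a nonforking extension, by \eqref{freebasic}. Suppose that $d$ and $d'$ realize two nonforking extensions to $Q$ of the same basic type over $M$. By Lemma \ref{hull}(2) they have isomorphic hulls over $M$. Both hulls form free squares with $Q$, so the types agree by Lemma \ref{freelem}(3).

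\emph{Local character.} Let $d\in N$ be basic over $M_\delta=\bigcup_{i<\delta}M_i$. We need $i<\delta$ such that $d$ is basic over $M_i$. In case (I), any $i$ works. In case (II), take $i$ such that $M_i$ contains the pair of $d$. Then $M_\delta+d$ is a free amalgam of $M_i+d$ and $M_\delta$, so $M_i+d\le M_\delta+d\le N$.

In case (III), write the minimal enlargement as $Y^{M_\delta}\oplus U^0$ with $d\in U^0$, and fix representatives for a basis of its relations. Take $i$ such that $M_i$ contains the finitely many points involved, the components of the representatives in $Y^{M_\delta}$, and the images of the representatives. Then $Y^{M_i}\oplus U^0$ is tight over $M_i$. It is minimal, since a smaller tight enlargement would remain tight over $M_\delta$.

\emph{Continuity.} If $d$ is basic over each $M_i$, then $d\notin M_\delta$. This suffices in case (I), and in case (III) by Lemma \ref{tight}(2). In case (II) we also need $M_\delta+d\le N$, which is Lemma \ref{order}(2).

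\emph{Symmetry.} Let $d_1\in N$ be basic over $M$ and $Q$, and let $d_2\in Q$ be basic over $M$. For a hull $P\le N$ of $d_1$ over $M$, the square $(M,P,Q,N)$ is free. By \eqref{freebasic} with the two sides exchanged, $d_2$ is basic over $P$.

\emph{Uniqueness triples.} Let $P$ be a hull of $d$ over $M$. By Lemma \ref{hull}(3), the amalgams of $P$ and $Q$ in which $d$ does not fork are exactly the free squares. These exist, and they are all equivalent by Lemma \ref{freelem}(3).
\end{proof}

\begin{cor}\label{sat}
If $M^*\in\K_{\aleph_1}$ realizes every basic type over each of its countable strong submodels, then $M^*$ is saturated.
\end{cor}
\begin{proof}
Let $C\le M^*$ and $C\le P$ be countable. We embed $P$ into $M^*$ over $C$. Suppose a proper strong submodel of $P$ has been embedded. By density, some element of $P$ is basic over it. Realize the image of its type in $M^*$, and use Lemma \ref{hull}(2) to extend the embedding to a hull. Take unions at limit stages. As $P$ is countable, the process ends with an embedding of $P$.
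\end{proof}

\section{Two tests for nonforking amalgamation}

We give one sufficient and one necessary condition for $\NF$ in $\s$.

\begin{lemma}\label{suff}
Every free square $(M,P,Q,N)$ in $\K_{\aleph_0}$ satisfies $\NF$.
\end{lemma}
\begin{proof}
By density, $P$ is the last term of an increasing continuous chain $\seq{P_i:i\le\alpha}$ with $\alpha<\omega_1$, where $P_0=M$ and $P_{i+1}$ is a hull of some $d_i$ over $P_i$. Let $S\le N$ be a free amalgam of $P$ and $Q$. Let $Q_i\le S$ be the free amalgam of $P_i$ and $Q$ given by Lemma \ref{freelem}(2). The $Q_i$ form an increasing continuous chain from $Q$ to $S$, and $Q_{i+1}$ is a free amalgam of $P_{i+1}$ and $Q_i$ over $P_i$. So the type of $d_i$ over $Q_i$ does not fork over $P_i$.

One more step brings in $N$. Let $P_{\alpha+1}$ be a hull of a new point $d_\alpha$ over $P$, and let $Q_{\alpha+1}$ be a free amalgam of $P_{\alpha+1}$ and $N$ over $P$. Then $d_\alpha\notin Q_\alpha$, so the extended chains witness Definition \ref{succ}(1).
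\end{proof}

\begin{defin}
Let $M\subseteq P,Q$ be substructures of a structure $N$, of any size. The triple $(M,P,Q)$ is \emph{untwisted} if:
\begin{enumerate}
\item[(U1)] $P\cap Q=M$.
\item[(U2)] If $a\in A^M$, $b\in A^Q\setminus A^M$ and $x$ is a vector in $Y_a^P\setminus Y_a^M$, then $\pi_{ab}(x)\notin Q$. The same holds with $P$ and $Q$ exchanged.
\item[(U3)] If $a\in A^P\setminus A^M$, $b\in A^Q\setminus A^M$ and $(t_m)$ is in the germ of $ab$, then $t_m\notin\pi_{ab}(Y^P_a\oplus Y^Q_b)$ for almost all $m$.
\end{enumerate}
\end{defin}

This property is symmetric in $P$ and $Q$, and it passes to smaller $P$ and $Q$. It is unaffected by enlarging $N$, so equivalent amalgams agree on it. By Definition \ref{free}, free squares are untwisted.

\begin{lemma}\label{compose}
Let $\seq{P_i:i\le\alpha}$ and $\seq{Q_i:i\le\alpha}$ be increasing continuous chains of substructures of $N$, with $P_i\subseteq Q_i$. If every $(P_i,P_{i+1},Q_i)$ is untwisted, then so is $(P_0,P_\alpha,Q_0)$.
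\end{lemma}
\begin{proof}
Applying (U1) at the step where an element enters the chain $\seq{P_i}$ shows that $P_\alpha\cap Q_i=P_i$ for all $i$. This gives (U1). Applying (U2) at the step where $x$ enters the chain gives:
\begin{itemize}
\item[$(*)$] If $a\in A^{P_i}$, $b\in A^{Q_i}\setminus A^{P_i}$ and $x$ is a vector in $Y_a^{P_\alpha}\setminus Y_a^{P_i}$, then $\pi_{ab}(x)\notin Q_i$.
\end{itemize}
The case $i=0$ is the first half of (U2).

For the rest, let $a\in A^{P_{i+1}}\setminus A^{P_i}$. Suppose first that $b\in A^{P_0}$ and that $y$ is a vector in $Y_b^{Q_0}\setminus Y_b^{P_0}$. Then $y\in Q_i\setminus P_i$, so $\pi_{ab}(y)\notin P_{i+1}$ by (U2) at step $i$. But $\pi_{ab}(y)\in Q_{i+1}$, so $\pi_{ab}(y)\notin P_\alpha$. This is the second half of (U2).

Finally, let $b\in A^{Q_0}\setminus A^{P_0}$ and let $(t_m)$ be in the germ of $ab$. For almost all $m$ we have
\[
t_m\in Q_{i+1}\quad\text{and}\quad t_m\notin\pi_{ab}\bigl(Y_a^{P_{i+1}}\oplus Y_b^{Q_i}\bigr).
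\]
Suppose that for such an $m$ we had $t_m=\pi_{ab}(x,y)$ with $x\in Y_{a,m}^{P_\alpha}$ and $y\in Y_{b,m}^{Q_0}$. Then $\pi_{ab}(x)=t_m-\pi_{ab}(y)\in Q_{i+1}$. By $(*)$ at $i+1$, we get $x\in P_{i+1}$, a contradiction. This proves (U3).
\end{proof}

\begin{lemma}\label{nec}
If $\NF(M,P,Q,N)$, then $(M,P,Q)$ is untwisted.
\end{lemma}
\begin{proof}
Take chains as in Definition \ref{succ}(1). By \eqref{freebasic}, the element $d_i$ does not fork in a free amalgam of $P_{i+1}$ and $Q_i$ over $P_i$. Since $(d_i,P_i,P_{i+1})$ is a uniqueness triple, $Q_{i+1}$ is equivalent to that amalgam. So $(P_i,P_{i+1},Q_i)$ is untwisted. Now apply Lemma \ref{compose} and pass to $P\le P_\alpha$ and $Q\le Q_0$.
\end{proof}

\section{The failure of smoothness}

A \emph{tower} is an increasing continuous chain $\seq{M^k:k\le\omega+1}$ in $\K_{\aleph_0}$. A tower $\seq{N^k}$ is a \emph{free extension} of $\seq{M^k}$ if $M^k\le N^k$ for all $k$, and $(M^n,M^k,N^n,N^k)$ is a free square whenever $n<\omega$ and $n<k\le\omega+1$. Nothing more is required of the square between $\omega$ and $\omega+1$, although $N^\omega\cap M^{\omega+1}=M^\omega$ follows.

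\begin{lemma}\label{step}
Let $\seq{M^k}$ be a tower.
\begin{enumerate}
\item If $\ell\le\omega+1$, $\ell\neq\omega$ and $M^\ell\le P\in\K_{\aleph_0}$, then there is a free extension $\seq{N^k}$ with $N^\ell\cong_{M^\ell}P$.
\item Let $a$ be a point of $M^{\omega+1}\setminus M^\omega$, and suppose that $M^{\omega+1}$ has a vector $x_m\in Y_{a,m}$ of charge $1$ on every level $m$. Then there is a free extension $\seq{N^k}$, with a point $b\in N^0\setminus M^{\omega+1}$ and vectors $y_m\in Y^{N^\omega}_{b,m}$, such that $(\pi_{ab}(x_m,y_m))_m$ is in the germ of $ab$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $N^{\omega+1}$ be a free amalgam of $M^{\omega+1}$ and a copy of $P$ over $M^\ell$. For $k\ge\ell$, let $N^k$ be the free amalgam of $M^k$ and that copy given by Lemma \ref{freelem}(2). For $k<\ell$, let $N^k=M^k$. The same lemma shows that this is a free extension.

(2) Form $N^{\omega+1}$ from $M^{\omega+1}$ by adding one point $b$, as follows.
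\begin{itemize}
\item $Y_{b,m}$ is spanned by one vector $y_m$ of charge $1$.
\item For each old point $c\neq a$, the space $V_{cb,m}$ is the direct sum of $L_{cb,m}$ and the span of a vector $t_{c,m}$ whose charges are both $1$. The germ over $cb$ is that of $(t_{c,m})_m$.
\item $V_{ab}=L_{ab}$, and the germ over $ab$ is that of $((x_m,y_m))_m$.
\end{itemize}
The new maps $\pi$ are the inclusions. For $k\le\omega$, let $N^k$ be generated by $M^k$, the point $b$, the $y_m$ with $m<k$, and the $t_{c,m}$ with $c\in A^{M^k}$. There are no relations over $M^k$ in $N^k$, so $M^k\le N^k$ for all $k\le\omega+1$.

Fix $n<\omega$ and $n<k\le\omega+1$. Let $S\subseteq N^k$ be generated by $M^k$, $N^n$ and all the $t_{c,m}$ in $N^k$. If $k=\omega+1$, add also the vectors $(x_m,y_m)\in V_{ab}$ for $m\ge n$. For these $m$ we have $Y^{N^n}_{b,m}=0$, so the added vectors lie outside $\pi_{ab}(L^S_{ab})$. Thus $S$ is a free amalgam of $M^k$ and $N^n$ over $M^n$.

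On level $m$, the only possible proper enlargement of $S$ in $N^k$ is by $y_m$. It has weight $m\ge1$ and at most one relation, the one at $ab$. So $S\le N^k$, and the square is free. In particular $N^n\le N^k$. Finally, $N^\omega\le N^{\omega+1}$ by Lemma \ref{order}(2).
\end{proof}

In case (2), the triple $(M^\omega,M^{\omega+1},N^\omega)$ fails (U3). So it fails $\NF$, although it is the union of a chain of triples satisfying $\NF$. We now repeat this step $\omega_1$ times.

\begin{theorem}\label{nonsmooth}
There is an increasing continuous chain $\seq{M^k:k\le\omega+1}$ of saturated models in $\K_{\aleph_1}$ such that $M^n\lenf M^k$ whenever $n<\omega$ and $n<k\le\omega+1$, but $M^\omega\not\lenf M^{\omega+1}$. Hence $\s$ is not successful.
\end{theorem}
\begin{proof}
We build towers $\seq{M^k_\alpha:k\le\omega+1}$ for $\alpha<\omega_1$. Each is freely extended by the next, and we take unions at limits.

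Let the $M_0^k$ for $k\le\omega$ all be the same countable model. Form $M_0^{\omega+1}$ by adding a point $a$ with a vector $x_m\in Y_{a,m}$ of charge $1$ on each level. As in the proof of Lemma \ref{step}(2), make the new maps $\pi$ injective and use new vectors for the new germs. Since free squares are disjoint, $a\notin M^\omega_\alpha$ for all $\alpha$.

When $\delta$ is a limit ordinal, obtain tower $\delta+1$ from tower $\delta$ by Lemma \ref{step}(2). Call the new elements $b_\delta$ and $y^\delta_m$.

The other steps secure saturation. A \emph{task} is a triple $(\ell,\alpha,p)$ with $\ell\neq\omega$ and $p\in\Sbs(M^\ell_\alpha)$. There are $\aleph_1$ tasks, and by bookkeeping we treat each at some successor ordinal $\beta\ge\alpha$. To treat it, use Lemma \ref{step}(1) to realize in $M^\ell_{\beta+1}$ the nonforking extension of $p$ to $M^\ell_\beta$.

Put $M^k=\bigcup_{\alpha<\omega_1}M^k_\alpha$. By Lemma \ref{suff}, $M^n\lenf M^k$ whenever $n<\omega$ and $n<k\le\omega+1$.

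By Corollary \ref{sat} and the extension property, $M^k$ is saturated as soon as it realizes every basic type over every $M^k_\alpha$. For $k\neq\omega$ this holds by construction. Let $q\in\Sbs(M^\omega_\alpha)$. By local character, $q$ does not fork over some $M^n_\alpha$. The task $(n,\alpha,q\rest M^n_\alpha)$ is treated at some $\beta$, by an element $d\in M^n_{\beta+1}$. By \eqref{freebasic}, $d$ is basic over $M^\omega_\beta$, and hence over $M^\omega_\alpha$. By uniqueness, $d$ realizes $q$. So $M^\omega$ is saturated too.

Suppose that $M^\omega\lenf M^{\omega+1}$, as witnessed by chains $\seq{P_\alpha:\alpha<\omega_1}$ and $\seq{Q_\alpha:\alpha<\omega_1}$ with unions $M^\omega$ and $M^{\omega+1}$. Any two such filtrations of a model agree on a club. So there is a limit ordinal $\delta$ with $P_\delta=M^\omega_\delta$ and $Q_\delta=M^{\omega+1}_\delta$. By Lemma \ref{nec}, each $(P_\alpha,P_{\alpha+1},Q_\alpha)$ is untwisted. Applying Lemma \ref{compose} to the steps from $\delta$ to $\omega_1$, we find that
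\[
\bigl(M^\omega_\delta,\ M^\omega,\ M^{\omega+1}_\delta\bigr)
\]
is untwisted. But $b_\delta\in M^\omega\setminus M^\omega_\delta$ and $a\in M^{\omega+1}_\delta\setminus M^\omega_\delta$. The germ over $ab_\delta$ contains $(\pi_{ab_\delta}(x_m,y^\delta_m))_m$, where $x_m\in M^{\omega+1}_\delta$ and $y_m^\delta\in M^\omega$. This contradicts (U3).
\end{proof}

The same construction separates the existence of uniqueness triples from their density.

\begin{cor}\label{nondense}
Let $M\le P$ be countable, and let $a$ be a point of $P\setminus M$ such that every $Y^P_{a,m}$ has a vector of charge $1$. Then no extension of $(a,M,P)$ is a uniqueness triple.
\end{cor}
\begin{proof}
The hypothesis passes to extensions, so it is enough to treat $(a,M,P)$ itself. Apply Lemma \ref{step}(2) to the tower with $M^k=M$ for $k\le\omega$ and $M^{\omega+1}=P$. This gives an amalgam of $P$ and $N^\omega$ over $M$ in which $a$ does not fork and (U3) fails. It is not equivalent to a free amalgam.
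\end{proof}

\begin{remark}\label{cat}
In the rich model of Proposition \ref{ap}, every $Y_{a,m}$ has a vector of charge $1$. So a uniqueness triple for a point never has the superlimit model on top. This is why we cannot make the example categorical by restricting it to that model.
\end{remark}

Finally, the class is not tame, although it has amalgamation in every cardinal.

\begin{cor}\label{nontame}
$\K$ is not $(\aleph_0,\aleph_1)$-tame.
\end{cor}
\begin{proof}
Use the notation of the proof of Theorem \ref{nonsmooth}. Extend $M^\omega$ to $N$ by adding a point $a'$ with $Y_{a'}=0$, with injective maps $\pi_{a'b}$, and with new vectors for the new germs. By Lemma \ref{hull}(1), $a$ and $a'$ have the same type over every countable strong submodel of $M^\omega$.

Suppose that they had the same type over $M^\omega$. Amalgamate $N$ and $M^{\omega+1}$ into some $N^*$ over $M^\omega$, with $a=a'$. For each limit $\delta$, the model $N$ contains almost all terms of the germ over $ab_\delta$, and it contains every $y^\delta_m$. So $\pi_{ab_\delta}(x_m)\in N$ for almost all $m$. Hence there is one level $m$ for which this holds for infinitely many $\delta$. The enlargement of $N$ by $x_m$ then has weight $m$ and infinitely many independent relations, contradicting $N\le N^*$.
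\end{proof}

\end{document}
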